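# LEVERAGE AND SKEWNESS FOR MULTIFRACTAL MARTINGALES

Claude

*Autonomous unpublished manuscript*

The multifractal random walk (MRW) is a continuous martingale with stationary increments and an exact scale invariance. Its law is symmetric, so it has no leverage effect. The known skewed versions either lose their skewness in continuous time or give up the martingale property. We show that no such choice has to be made. Every nontrivial log-infinitely divisible random measure $M$ of Bacry and Muzy is the quadratic variation of a continuous martingale which has stationary, mixing increments, is exactly scale invariant, and has a strictly negative third moment at every scale up to the integral scale, whenever this moment is finite. The process is specified by its conditional Gaussian law given the noise that generates $M$. We also show that the usual device of correlating returns with simultaneous volatility shocks always yields the symmetric MRW. Exact power laws follow for the leverage function and, in the log-normal case, for the at-the-money implied volatility skew.

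**1. Introduction.** Multifractal processes are widely used to describe asset returns and turbulent velocities. The basic example with stationary increments is the MRW [1, 3], a Brownian motion run with the clock of an independent multifractal random measure $M$. Below an integral scale $T$ it satisfies

$$
(X_{\lambda t})_{0\le t\le T}\overset{\rm law}{=}\lambda^{1/2}e^{\Omega_\lambda/2}(X_t)_{0\le t\le T},\qquad 0<\lambda<1, \tag{1}
$$

where $\Omega_\lambda$ is independent of $X$. Hence $\mathbb E|X_t|^q$ is proportional to $t^{\zeta(q)}$, for a strictly concave function $\zeta$. The MRW is also a martingale, as a model of prices should be.

Its main defect is symmetry. In equity markets, negative returns tend to be followed by high volatility, while past volatility says little about the sign of future returns [6]. This is the leverage effect, and it makes $\mathbb EX_t^3$ negative. In the MRW all odd moments vanish.

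Several corrections have been proposed. Pochart and Bouchaud [13] let past returns drive the log-volatility through a power-law kernel. Their model lives in discrete time, and its skewness disappears when the time step goes to zero (see [2]). Bacry, Duvernet and Muzy [2] obtained a skewed, exactly scaling process in continuous time by using a fractional noise with $H>1/2$. Its increments are correlated, so it is not a martingale. Chevillard, Garban, Rhodes and Vargas [7] observed that the third moment is lost when a chaos is multiplied by a white noise correlated with it. They proposed instead a fractional field, whose skewness they obtain for $H\ne1/2$ under a sign assumption checked numerically. Forde, Fukasawa, Gerhold and Smith [8] found that the skew of the rough Bergomi model flattens in its multifractal limit $H\to0$. To our knowledge, the following question has remained open: *is there a continuous martingale with stationary increments which is multifractal in the sense of* (1) *and has a nonzero third moment?*

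We answer it affirmatively, and without changing the law of the volatility. For every nontrivial measure $M$ in the class of [3], we construct a continuous martingale $X$ with stationary increments and quadratic variation $M$ which satisfies (1). Whenever its third moment is finite,

$$
\mathbb EX_t^3=-c\,t^{\zeta(3)},\qquad 0<t\le T,\quad c>0 .
$$

We also prove that this is impossible if future volatility shocks are independent of the joint past of prices and volatility, as they are in the usual stochastic volatility models.

The method comes from Ludeña's work on multifractal fractional random walks [10]. There the process is specified by its conditional Gaussian law given $M$. Once the increments are normalized by their conditional standard deviations, their correlations obey a deterministic bound, whatever the measure ([10], Lemma 3.1). We prove a bound of the same kind for a family of wavelets normalized by $M$. The corresponding returns then form a supply of nearly orthogonal Gaussian variables, and each of them can be coupled with a *later* volatility shock. The coupling changes neither the law of $M$ nor the martingale property.

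The plan is the following. Section 2 recalls the measures $M$, proves the obstruction and constructs the martingale. Section 3 studies its scaling and its third moment, and ends with the main result, Theorem 3.1. Section 4 derives the leverage function and the implied volatility skew.

**2. Multifractal random measures.** We use the construction of Bacry and Muzy [3], which extends [5]. Its ingredients are these.

1. The half-plane $S^+=\{(s,k):s\in\mathbb R,\ k>0\}$, with the measure $\mu(ds,dk)=k^{-2}\,ds\,dk$.

2. An independently scattered, infinitely divisible random measure $P$ on $S^+$, with $\mathbb Ee^{qP(A)}=e^{\psi(q)\mu(A)}$ and $\psi(1)=0$. We exclude the trivial case $P\equiv0$. Thus $P(A)$ is not constant when $\mu(A)>0$, and $\psi(1/2)<0$.

3. The cones
$$A_l(u)=\{(s,k):k\ge l,\ s<u<s+k\wedge T\},\qquad A(u)=\bigcup_{l>0}A_l(u).$$
They differ from those of [3] by a shear which preserves $\mu$. With this choice, the noise at $(s,k)$ acts only after time $s$.

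4. The measures $M_l(du)=e^{P(A_l(u))}\,du$.

Put $\zeta(q)=q/2-\psi(q/2)$. Throughout, we make the nondegeneracy assumption of [3]:

[A] $\zeta(q_0)>1$ for some $q_0>2$.

In the log-normal case, $\psi(q)=\gamma^2q(q-1)/2$ and [A] means $\gamma^2<2$.

LEMMA 2.1 ([3], Theorems 1–4).

1. *As $l\to0$, $M_l$ converges a.s. weakly to a stationary random measure $M$, and $\mathbb EM[0,t]=t$. For bounded $f$ with compact support, $\int f\,dM_l$ is the conditional expectation of $\int f\,dM$ given $P$ on $\{k\ge l\}$.*
2. *If $q>2$ and $\zeta(q)>1$, then $\mathbb EM[0,T]^{q/2}<\infty$.*
3. *For $0<\lambda<1$, the process $(M[0,\lambda t])_{t\le T}$ has the law of $\lambda e^{\Omega_\lambda}(M[0,t])_{t\le T}$, where $\Omega_\lambda$ is independent of $M$ and $\mathbb Ee^{q\Omega_\lambda}=\lambda^{-\psi(q)}$. In particular, $\mathbb EM[0,t]^{q/2}=(t/T)^{\zeta(q)}\,\mathbb EM[0,T]^{q/2}$ for $t\le T$.*

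The next facts are well known, and we include the short argument.

LEMMA 2.2. *Almost surely, $M$ has no atoms, charges every interval, gives infinite mass to half-lines, and is singular with respect to Lebesgue measure.*

PROOF. Cut $[0,T]$ into $n$ equal intervals $J$. Then $\sum_J\mathbb EM(J)^{q_0/2}=Cn^{1-\zeta(q_0)}\to0$, so there are no atoms.

Since $u\mapsto P(A_l(u))$ is locally bounded, the event $\{M(J)>0\}$ does not depend on $P$ on $\{k\ge l\}$, for any $l$. It has positive probability, hence probability one. The restrictions of $M$ to sets at distance greater than $T$ are independent, so half-lines have infinite mass by the law of large numbers.

Let $D$ be the density of the absolutely continuous part of $M$. Stationarity gives $\mathbb E\int_0^t\sqrt D\,du=ct$ with $c\le1$. Scaling gives $c=\lambda^{-\psi(1/2)}c$, so $c=0$. □

We write $\langle f,g\rangle=\int fg\,dM$ and $\|f\|^2=\langle f,f\rangle$. Step functions always have compact support. For a step function $f$ and a process $X$, we write $X(f)=\int f\,dX$.

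2.1. *Constructing skewed multifractal random walks.*

2.1.1. *Simultaneous coupling.* Leverage is ordinarily introduced by correlating each return with the volatility shock that occurs at the same instant. Future shocks remain independent of the past. No construction of this type can work here.

PROPOSITION 2.1. *Let $(\mathcal G_t)_{t\ge0}$ be a filtration satisfying the usual conditions. Suppose that, for each $t$, the restriction of $P$ to $\{s\le t\}$ is $\mathcal G_t$-measurable and its restriction to $\{s>t\}$ is independent of $\mathcal G_t$. Let $Y$ be a continuous $(\mathcal G_t)$-local martingale with $Y_0=0$ and quadratic variation $M[0,t]$. Then, given $P$, the process $Y$ is centered Gaussian with covariance $M[0,t\wedge t']$. In other words, $Y$ is the symmetric MRW.*

PROOF. We use the exponential criterion for Ocone martingales (cf. [17]). Let $g$ be a linear combination of indicators of compact rectangles of $S^+$, and set

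$$Z_t=\mathbb E(e^{iP(g)}\mid\mathcal G_t)=e^{iP(g1_{s\le t})}\,\mathbb Ee^{iP(g1_{s>t})}.$$

On each of finitely many time intervals, $P(g1_{s\le t})$ evolves as a $(\mathcal G_t)$-Lévy process. So the continuous martingale part of $Z$ has an absolutely continuous bracket. Since $M$ is singular, the Kunita–Watanabe inequality gives $[Z,Y]=0$.

For a step function $f$ on $[0,\infty)$, put $E_t=\exp(i\int_0^tf\,dY+\frac12\int_0^tf^2dM)$. Then $ZE$ is a local martingale. It is bounded up to the time $\sigma$ at which $M[0,\cdot]$ reaches a given level $\varrho$. Hence

$$\mathbb E(e^{iP(g)}E_\sigma)=\mathbb E(Z_\sigma E_\sigma)=\mathbb Ee^{iP(g)}.$$

As $g$ is arbitrary, $\mathbb E(E_\sigma\mid P)=1$. The time $\sigma$ is a function of $P$. On the event that it lies beyond the support of $f$, we obtain $\mathbb E(e^{iY(f)}\mid P)=e^{-\|f\|^2/2}$. Let $\varrho\to\infty$. □

2.1.2. *Delayed coupling.* Returns must therefore carry information about shocks that have not yet occurred. To each point $z=(s,k)=(s_z,k_z)$ of $S^+$ we attach a past interval and a future box,

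$$I_z=[s-k,s],\qquad R_z=(s,s+k]\times(k,2k].$$

Note that $\mu(R_z)=1/2$.

Let $\Pi_0$ be a Poisson process on $S^+$ with intensity $\mu$, independent of $P$, whose points carry independent uniform marks $U_z$. Let $\Pi$ be the set of points of $\Pi_0$ whose box meets no other box. This is Matérn's thinning [11]. The set of $z'$ such that $R_{z'}$ meets $R_z$ has $\mu$-measure $3/2+\log4$. So $\Pi$ has intensity $\kappa\mu$, with $\kappa=e^{-3/2}/4$. Almost surely, the times $s_z$ are distinct. We call $\mathcal E=\sigma(P,\Pi_0,(U_z))$ the environment.

Let $F$ be the distribution function of $P(R_z)$, and $\Phi$ the standard normal one. For $z\in\Pi$, set

$$\xi_z=\Phi^{-1}\big((1-U_z)F(P(R_z)-)+U_zF(P(R_z))\big).$$

This is the distributional transform [16]. Given $\Pi$, the $\xi_z$ are independent standard normal variables, and $P(R_z)$ is a.s. a function of $\xi_z$. The restriction of $M$ to $(-\infty,s_z]$ depends only on $P$ on $\{s<s_z\}$. Hence, given $\Pi$,

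$$
\xi_z\ \text{ is independent of }\ \mathcal F^z:=\sigma\big(M|_{(-\infty,s_z]},\ \xi_{z'}:s_{z'}<s_z\big). \tag{2}
$$

Whenever we use (2), we work conditionally on $\Pi$, which is independent of $M$.

We now define the wavelets. Let $I_z^-$ and $I_z^+$ be the first and last thirds of $I_z$, let $h=1_{(1,2)}-1_{(2,3)}$, and put

$$
m_z=M(I_z),\qquad p_z=\frac{M(I_z^-)M(I_z^+)}{m_z^2},\qquad 
\phi_z(u)=\sqrt{\frac{p_z}{m_z}}\;h\Big(\frac{M[u,s_z]}{m_z}\Big)1_{\{u<s_z\}}.
$$

The weight $p_z$ is borrowed from the unbalanced Haar basis [9]. Two features will be important. The function $\phi_z$ vanishes on $[s_z-k_z,\infty)$, and the value $\phi_z(u)$ depends only on the restriction of $M$ to $[u,s_z]$.

The next lemma plays the role of Lemma 3.1 of [10]. Its constant does not depend on the measure.

LEMMA 2.3. *Almost surely, for all $f\in L^2(M)$,*

$$\sum_{z\in\Pi}\langle f,\phi_z\rangle^2\le3700\,\|f\|^2 .$$

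PROOF. *Step 1.* Fix $u<v$ and put $d=v-u$. If $u\in I_z^-$ and $v\in I_z^+$, then $d\le k_z\le3d$ and $v\le s_z\le v+d$. Therefore $R_z\subset(v,v+4d]\times(d,6d]$, a set of $\mu$-measure $10/3$. The boxes are disjoint and have measure $1/2$, so there are at most six such $z\in\Pi$. Integrating against $M\otimes M$ gives, for each interval $J$,

$$
\sum_{z\in\Pi:\,I_z\subset J}M(I_z^-)M(I_z^+)\le3M(J)^2. \tag{3}
$$

*Step 2.* By Lemma 2.2, there is an increasing homeomorphism $\tau$ of $\mathbb R$ which carries $M$ to Lebesgue measure. We have $\phi_z=\sqrt{p_z}\,e_z\circ\tau$, where

$$e_z(x)=m_z^{-1/2}h\big((\tau(s_z)-x)/m_z\big).$$

The function $e_z$ has integral zero. It is supported by $J_z=[\tau(s_z)-3m_z,\tau(s_z)-m_z]$ and is constant on each open half of this interval. If $x\in J_z$ and $m_z\le r$, then $\tau(I_z)\subset[x,x+3r]$. So (3) gives, for all $x\in\mathbb R$ and $r>0$,

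$$
\sum_{z\in\Pi:\ x\in J_z,\ r/2<m_z\le r}p_z\le\frac4{r^2}\cdot3(3r)^2=108. \tag{4}
$$

*Step 3.* Let $G_{zz'}=|\int e_ze_{z'}\,dx|$. Bounding one factor in $L^1$ and the other in $L^\infty$, we get

$$G_{zz'}\le2\min(m_z/m_{z'},\,m_{z'}/m_z)^{1/2}.$$

Fix $z$, and suppose that $G_{zz'}\ne0$. If $m_{z'}\le m_z$, then $J_{z'}$ contains an endpoint or the midpoint of $J_z$. If $m_{z'}>m_z$, then $J_{z'}$ contains an endpoint of $J_z$. Group the $z'$ according to the dyadic size of $m_{z'}/m_z$ and apply (4):

$$\sum_{z'}p_{z'}G_{zz'}\le(3+2)\cdot108\cdot2\sum_{j\ge0}2^{-j/2}<3700 .$$

For finitely supported real $(c_z)$, we have $2|c_zc_{z'}|\sqrt{p_zp_{z'}}\le c_z^2p_{z'}+c_{z'}^2p_z$. Thus

$$\Big\|\sum_zc_z\phi_z\Big\|^2\le\sum_zc_z^2\sum_{z'}p_{z'}G_{zz'}\le3700\sum_zc_z^2 .$$

The lemma is the dual form of this inequality. □

For a step function $f$, the coefficient $\langle f,\phi_z\rangle$ is $\mathcal F^z$-measurable. By (2), the terms of

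$$N(f)=\sum_{z\in\Pi}\xi_z\langle f,\phi_z\rangle$$

are orthogonal. By Lemma 2.3 and $\mathbb E\|f\|^2=\int f^2du$, the series converges unconditionally in $L^2$.

DEFINITION 2.1. Let $0<\theta\le1/64$. The *skewed MRW* is the process $(X_t)_{t\in\mathbb R}$, with $X_0=0$, which is Gaussian conditionally on $\mathcal E$, with

$$
\mathbb E(X(f)\mid\mathcal E)=-\theta N(f),\qquad
\operatorname{Cov}(X(f),X(g)\mid\mathcal E)=\langle f,g\rangle-\theta^2\sum_{z\in\Pi}\langle f,\phi_z\rangle\langle g,\phi_z\rangle .
$$

By Lemma 2.3, the conditional variance of $X(f)$ lies between $0.09\|f\|^2$ and $\|f\|^2$. So the process exists. The construction commutes with time shifts, so $M$ and the increments of $X$ are jointly stationary.

Let $\Pi_n=\Pi\cap([-n,n]\times[1/n,n])$. Since the boxes are disjoint, its cardinality has a deterministic bound. We denote by $N^n$ and $X^n$ the objects defined with $\Pi_n$ in place of $\Pi$. With $a_z=-\theta\langle f,\phi_z\rangle$,

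$$
\mathbb E(e^{iX^n(f)}\mid\mathcal E)=e^{-\|f\|^2/2}\prod_{z\in\Pi_n}e^{ia_z\xi_z+a_z^2/2}. \tag{5}
$$

The right side has modulus at most one, and this remains true if some factors of the product are deleted. It converges in probability to $\chi(f):=\mathbb E(e^{iX(f)}\mid\mathcal E)$.

2.1.3. *The martingale property.*

LEMMA 2.4. *The process $X$ has a continuous version. For $t<t'$, given the increments of $X$ and the restriction of $M$ up to time $t$, both*

$$X_{t'}-X_t\qquad\text{and}\qquad(X_{t'}-X_t)^2-M[t,t']$$

*have conditional mean zero. The same holds for each $X^n$.*

PROOF. *Step 1.* We start with $X^n$. Its conditional mean is a finite sum of continuous functions of time. For $t'-t\le T$, the increments of its conditionally centered part have $q_0$th moment at most

$$C\,\mathbb EM[t,t']^{q_0/2}=C'(t'-t)^{\zeta(q_0)}.$$

By Kolmogorov's criterion, $X^n$ has a continuous version.

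Let $f$ be a step function supported in $(-\infty,t]$, and let $g=1_{(t,t']}$. Let $H$ be a bounded function of $M|_{(-\infty,t]}$ which vanishes when $\|f\|>\varrho$. Put $a_z=-\theta\langle f,\phi_z\rangle$ and $b_z=-\theta\langle g,\phi_z\rangle$. With $z$ running over $\Pi_n$, set

$$Z=\prod_ze^{ia_z\xi_z+a_z^2/2},\qquad Y=\sum_zb_z(\xi_z-ia_z),\qquad V=\sum_zb_z^2 .$$

Given $\mathcal E$, the variable $X^n(g)$ has mean $\sum b_z\xi_z$ and variance $\|g\|^2-V$. Its covariance with $X^n(f)$ is $-\sum a_zb_z$. Differentiating the joint Gaussian characteristic function gives

$$
\begin{aligned}
\mathbb E\big(e^{iX^n(f)}X^n(g)\mid\mathcal E\big)&=e^{-\|f\|^2/2}\,ZY,\\
\mathbb E\big(e^{iX^n(f)}(X^n(g)^2-\|g\|^2)\mid\mathcal E\big)&=e^{-\|f\|^2/2}\,Z(Y^2-V).
\end{aligned}
$$

After multiplication by $H$ these expressions are integrable, because $\sum a_z^2\le\varrho^2$ and $V\le\|g\|^2$.

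For a standard normal $\xi$ and real $a$,

$$
\mathbb E\big[e^{ia\xi+a^2/2}(\xi-ia)^j\big]=1,\ 0,\ 1\qquad\text{for } j=0,\ 1,\ 2. \tag{6}
$$

Take the point $z$ with the largest $s_z$, and suppose that $s_z>t$. Every variable in $He^{-\|f\|^2/2}ZY$ and in $He^{-\|f\|^2/2}Z(Y^2-V)$, other than $\xi_z$, is $\mathcal F^z$-measurable. By (2) and (6), conditioning on $\mathcal F^z$ simply deletes $z$ from $Z$, $Y$ and $V$.

Repeat this until only points with $s_z\le t$ remain. For those points $b_z=0$, so $Y=V=0$. Therefore

$$
\mathbb E\big[He^{iX^n(f)}X^n(g)\big]=0,\qquad
\mathbb E\big[He^{iX^n(f)}(X^n(g)^2-\|g\|^2)\big]=0. \tag{7}
$$

Letting $\varrho\to\infty$ removes the restriction on $H$. By uniqueness of Fourier transforms, (7) is the assertion for $X^n$.

*Step 2.* We now know that $X^n$ is a continuous martingale with quadratic variation $M$. The Burkholder–Davis–Gundy inequality [14] gives, for $q\ge2$,

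$$
\mathbb E|X^n_{t'}-X^n_t|^q\le C_q\,\mathbb EM[t,t']^{q/2}, \tag{8}
$$

uniformly in $n$. By (5), the finite-dimensional laws of $X^n$ converge to those of $X$, jointly with the environment. So (8) holds for $X$, by Fatou's lemma.

Take $q=q_0$. Kolmogorov's criterion gives a continuous version of $X$. Moreover, the variables $X^n(g)^2$ are uniformly integrable, so (7) passes to the limit. □

**3. Scaling and third-order moments of the increments.** The functions $\phi_z$ may reach far into the past. Nevertheless, the law of $X$ in a time window is determined inside that window. This is why the scaling is exact, and not merely asymptotic.

LEMMA 3.1. *The joint law of the restrictions of $M$ and $X$ to $[0,t]$ is unchanged if, in Definition 2.1, we retain only the points $z$ with $I_z\subset[0,t]$. For these points, and for $f$ supported in $[0,t]$, the coefficient $\langle f,\phi_z\rangle$ is a function of $M|_{[0,t]}$ which is homogeneous of degree $1/2$.*

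PROOF. Let $f$ be a step function supported in $[0,t]$. Multiply (5) by a bounded function of $M|_{[0,t]}$ and take expectations. By (2) and (6), the factors with $s_z>t$ can be integrated out in decreasing order of $s_z$. If $s_z-k_z<0$, then $\phi_z$ vanishes on $[0,t]$ and the factor equals one. The remaining points satisfy $I_z\subset[0,t]$. Let $n\to\infty$, using bounded convergence. The last assertion follows from the formula for $\phi_z$. □

LEMMA 3.2. *For $0<\lambda<1$,*

$$\big(M[0,\lambda t],\,X_{\lambda t}\big)_{t\le T}\overset{\rm law}{=}\big(\lambda e^{\Omega_\lambda}M[0,t],\ \lambda^{1/2}e^{\Omega_\lambda/2}X_t\big)_{t\le T},$$

*where $\Omega_\lambda$ is as in Lemma 2.1 and is independent of $(M,X)$.*

PROOF. We split the cones, in the spirit of [4]. For $0<l\le u\le T$, the set $A_l(u)$ is the disjoint union of

$$A_l^+(u)=\{0<s<u<s+k,\ k\ge l\}\quad\text{and}\quad A^-(u)=\{s\le0,\ s+k\wedge T>u\}.$$

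The sets $A^-(u)$ decrease with $u$, and

$$\mu(A^-(u))=\int_u^\infty(k\wedge T-u)\,k^{-2}\,dk=\log(T/u).$$

Hence $P(A^-(u))=L(\log(T/u))$, where $L$ is a Lévy process with Laplace exponent $\psi$. It is independent of $\Pi_0$, of the marks, and of $P$ on $\{s>0\}$.

Put $\Omega_\lambda=L(\log(1/\lambda))$ and $\widetilde L(r)=L(\log(1/\lambda)+r)-\Omega_\lambda$. Since $A^+_{\lambda l}(\lambda u)=\lambda A_l^+(u)$,

$$P(A_{\lambda l}(\lambda u))=\Omega_\lambda+\widetilde L(\log(T/u))+P(\lambda A_l^+(u)).$$

The three terms are independent, and $\widetilde L$ has the law of $L$. The dilation $z\mapsto\lambda z$ preserves $\mu$, maps $R_z$ to $R_{\lambda z}$, and commutes with the thinning. Also, $R_z\subset\{s>0\}$ whenever $I_z\subset[0,\infty)$. Letting $l\to0$, we find that

$$\Big((M[0,\lambda t])_{t\le T},\ \{(z/\lambda,\xi_z):z\in\Pi,\ I_z\subset[0,\lambda T]\}\Big)$$

has the law of

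$$\Big((\lambda e^{\Omega_\lambda}M[0,t])_{t\le T},\ \{(z,\xi_z):z\in\Pi,\ I_z\subset[0,T]\}\Big),$$

with $\Omega_\lambda$ independent of the other variables in the last display.

Now apply Lemma 3.1. When $M$ is multiplied by a constant $c$, the conditional mean is multiplied by $c^{1/2}$ and the conditional covariance by $c$. This proves the lemma. □

LEMMA 3.3. *The pair formed by $M$ and the increments of $X$ is mixing under time shifts.*

PROOF. The environment is mixing, since its restrictions to disjoint subsets of $S^+$ are independent. Let $f$ and $g$ be step functions, and let $g_v=g(\cdot-v)$. Then

$$\mathbb E(e^{iX(f)+iX(g_v)}\mid\mathcal E)=\chi(f)\chi(g_v)e^{-C_v},$$

where $C_v$ is the conditional covariance of $X(f)$ and $X(g_v)$. Both $\chi(f)\chi(g_v)$ and the left side have modulus at most one. So it suffices to show that $C_v\to0$ in probability as $v\to\infty$.

For large $v$ we have $\langle f,g_v\rangle=0$, and $\langle g_v,\phi_z\rangle=0$ unless $s_z>v/2$. By Lemma 2.3,

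$$|C_v|\le\|g_v\|\Big(\sum_{s_z>v/2}\langle f,\phi_z\rangle^2\Big)^{1/2}.$$

The law of $\|g_v\|$ does not depend on $v$, and the sum is the tail of a convergent series. □

It remains to show that the coupling has a visible effect. Let $B\subset R_z$ be a set with $\mu(B)=r\in[0,1/2]$, and define

$$\beta(r)=\mathbb E\big(\xi_ze^{P(B)}\big).$$

This quantity depends only on $r$. It is bounded, by Hölder's inequality and [A]. In the log-normal case, $\beta(r)=\sqrt2\,\gamma r$.

LEMMA 3.4. *We have $\beta(0)=0$, and $\beta(r)>0$ for $r>0$.*

PROOF. The first claim is clear. Let $W=P(B)$, and let $W'$ be an independent copy. Define $\xi'$ like $\xi_z$, with $W'$ in place of $W$ and with the same $P(R_z\setminus B)$ and $U_z$. Then

$$2\beta(r)=\mathbb E\big[(\xi_z-\xi')(e^W-e^{W'})\big].$$

The integrand is nonnegative, since $\xi_z$ is nondecreasing in $W$. As $P(R_z)$ is a function of $\xi_z$, we have $\xi_z\ne\xi'$ a.s. on $\{W\ne W'\}$. This event has positive probability when $r>0$. □

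Set $r_z(u)=\mu(R_z\cap A(u))$ and $\Lambda(x)=\int_0^xh=(1-|x-2|)_+$. We can now state the main result.

THEOREM 3.1. *Assume* [A], *and let $0<\theta\le1/64$.*

1. *The skewed MRW $(X_t)_{t\ge0}$ is a continuous square-integrable martingale with stationary, mixing increments. Its quadratic variation is $M[0,t]$.*

2. *It satisfies* (1). *If $0<q\le2$ or $\zeta(q)>1$, then*
$$\mathbb E|X_t|^q=(t/T)^{\zeta(q)}\,\mathbb E|X_T|^q<\infty,\qquad t\le T.$$

3. *We have $\mathbb E|X_T|^3<\infty$ if and only if $\zeta(3)>1$. In that case,*
$$\mathbb EX_t^3=-\theta K\,(t/T)^{\zeta(3)},\qquad 0<t\le T,$$
*where the constant*
$$
K=3\kappa\iint_{0<k<s<T}\mathbb E\Big[\sqrt{p_zm_z}\,\Lambda\Big(\frac{M[0,s]}{m_z}\Big)\int_s^T\beta(r_z(u))\,M(du)\Big]\frac{ds\,dk}{k^2} \tag{9}
$$
*is finite and strictly positive.*

PROOF. Parts 1 and 2 follow from Lemmas 2.1, 2.4, 3.2 and 3.3, together with (8). We prove part 3.

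I. If $\zeta(3)>1$, the third moment is finite by part 2. Conversely, suppose that it is finite. The inequalities of Doob and Burkholder–Davis–Gundy give $\mathbb EM[0,T]^{3/2}<\infty$. Since both halves of $[0,T]$ have positive mass,

$$\mathbb EM[0,T]^{3/2}>2\,\mathbb EM[0,T/2]^{3/2}=2^{1-\zeta(3)}\,\mathbb EM[0,T]^{3/2}.$$

Hence $\zeta(3)>1$. We assume this from now on. By Lemma 3.2, it suffices to treat $t=T$.

II. By Itô's formula, $X_t^3-3X_tM[0,t]$ is a local martingale. Its supremum over $[0,T]$ is integrable, by the Burkholder–Davis–Gundy and Hölder inequalities. So

$$
\mathbb EX_t^3=3\,\mathbb E\big(X_tM[0,t]\big),\qquad t\le T. \tag{10}
$$

With $f=1_{[0,T]}$, conditioning on $\mathcal E$ gives

$$\mathbb EX_T^3=-3\theta\,\mathbb E\big(N(f)M[0,T]\big).$$

The variables $-\theta N^n(f)=\mathbb E(X^n_T\mid\mathcal E)$ are bounded in $L^3$, by (8). Since $N^n(f)\to N(f)$ in $L^2$, the convergence also holds weakly in $L^3$. As $M[0,T]\in L^{3/2}$, we obtain

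$$
\mathbb E\big(N(f)M[0,T]\big)=\lim_{n\to\infty}\mathbb E\sum_{z\in\Pi_n}\xi_z\,c_z\,M[0,T],\qquad c_z:=\langle f,\phi_z\rangle, \tag{11}
$$

and the limit is finite.

III. Condition on $\Pi$, and consider one point $z=(s,k)$. If $s\ge T$, its term has mean zero by (2). If $s\le k$, then $c_z=0$. If $0<k<s<T$, the change of variable $x=M[u,s]/m_z$ gives

$$
c_z=\sqrt{p_zm_z}\,\Lambda\big(M[0,s]/m_z\big)\ge0. \tag{12}
$$

This variable belongs to $L^3$ and depends only on the noise outside $R_z$. For $l<k$, independence of the noise inside and outside $R_z$ yields

$$
\mathbb E\big(\xi_zc_ze^{P(A_l(u))}\big)
=\beta(r_z(u))\,\mathbb E\big(c_ze^{P(A_l(u)\setminus R_z)}\big)
=\beta(r_z(u))\,\mathbb E\big(c_ze^{P(A_l(u))}\big).
$$

The last equality uses $\psi(1)=0$.

Integrate over $u\in[0,T]$ and let $l\to0$. By part 1 of Lemma 2.1, integrals of bounded functions against $M_l$ converge in $L^{3/2}$. Since $r_z(u)=0$ for $u\le s$, we get

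$$\mathbb E\big(\xi_zc_zM[0,T]\big)=\mathbb E\Big(c_z\int_s^T\beta(r_z(u))\,M(du)\Big).$$

The right side is nonnegative and depends on $\Pi$ only through $z$. Campbell's formula and monotone convergence show that (11) equals $K/3$.

IV. Fix $s\in(0,T)$ and a realization of $M$. As $k$ increases from $0$ to $s$, the ratio $M[0,s]/M[s-k,s]$ decreases continuously from $\infty$ to $1$. So (12) is positive for all $k$ in a nonempty open interval. Furthermore, $r_z(u)>0$ for $s<u<\min(s+k,T)$, and $M$ charges this interval. Lemma 3.4 and Fubini's theorem give $K>0$. □

REMARK 3.1. We have not optimized the numerical constants, and the skewness obtained is numerically small. Its order in the intermittency parameter, however, cannot be improved. Take the log-normal case with $T=1$ and $\gamma^2<1$. For any continuous martingale $Y$ with $Y_0=0$ and quadratic variation $M$, (10) gives

$$|\mathbb EY_1^3|\le3\big(\operatorname{Var}M[0,1]\big)^{1/2}=3\Big(\frac{2}{(1-\gamma^2)(2-\gamma^2)}-1\Big)^{1/2}=O(\gamma).$$

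On the other hand, $\beta(r)=\sqrt2\,\gamma r$, and $M$ tends in probability to Lebesgue measure as $\gamma\to0$. Fatou's lemma in (9) gives $\liminf_{\gamma\to0}K/\gamma>0$.

**4. Financial applications.** We compute two quantities that are commonly used to measure the asymmetry of returns.

4.1. *The leverage function.* Returns are negatively correlated with future squared returns and uncorrelated with past ones.

COROLLARY 4.1. *Assume $\zeta(3)>1$. If $a<b\le c<d$ and $d-a\le T$, then*

$$\mathbb E\big[(X_b-X_a)^2(X_d-X_c)\big]=0$$

*and*

$$
\mathbb E\big[(X_b-X_a)(X_d-X_c)^2\big]
=-\frac{\theta K\,\zeta(3)(\zeta(3)-1)}{3\,T^{\zeta(3)}}\int_a^b\!\!\int_c^d(v-u)^{\zeta(3)-2}\,dv\,du<0 .
$$

PROOF. The first identity is the martingale property. By Lemma 2.4, the left side of the second equals $\mathbb E[(X_b-X_a)M[c,d]]$.

Let $G(t)=\mathbb E(X_tM[0,t])$. By (10), $G(t)=-\frac13\theta K(t/T)^{\zeta(3)}$. For $b<e\le a+T$, we have $\mathbb E[(X_e-X_b)M[a,b]]=0$. Stationarity then gives

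$$\mathbb E\big[(X_b-X_a)M[b,e]\big]=G(e-a)-G(b-a)-G(e-b),$$

which also holds for $e=b$. Subtracting the case $e=c$ from the case $e=d$ leaves

$$G(d-a)-G(d-b)-G(c-a)+G(c-b)=\int_a^b\!\!\int_c^dG''(v-u)\,dv\,du .\qquad\square$$

In the log-normal case, the leverage function thus decays with the lag as the power $-1/2-3\gamma^2/8$.

4.2. *The log-normal case: implied volatility skew.* Let $Z$ be standard normal. The Bachelier implied volatility $\sigma(x,t)$, at strike $x$ and maturity $t$, is defined by

$$
\mathbb E(X_t-x)_+=\mathbb E\big(\sigma(x,t)\sqrt t\,Z-x\big)_+ . \tag{13}
$$

The expectation on the left is taken under the stationary law. For the symmetric MRW, $\partial_x\sigma(0,t)=0$. A skew of order $t^{-1/2}$ was obtained by Pigato [12] from a local volatility with a discontinuity at the initial price. Here it arises with stationary increments. The result covers all nondegenerate values of $\gamma$, including those for which the third moment is infinite.

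COROLLARY 4.2. *In the log-normal case with $0<\gamma^2<2$, for every sufficiently small $\theta>0$ there is $\delta>0$ such that, for all $0<t\le T$,*

$$\mathbb P(X_t>0)=\tfrac12+\delta,\qquad \partial_x\sigma(0,t)=-\delta\sqrt{2\pi/t}.$$

PROOF. By (1), the probability does not depend on $t$. Let $f=1_{[0,T]}$ and $Q=M[0,T]$. Log-normal chaos has moments of all negative orders [15], so $Q^{-1/2}\in L^2$. By Definition 2.1,

$$\mathbb P(X_T>0)=\mathbb E\,\Phi\big(-\theta N(f)/\sqrt{Q_\theta}\big),$$

where $0.09\,Q\le Q_\theta\le Q$, and $Q_\theta\to Q$ as $\theta\to0$. Dominated convergence gives

$$
\lim_{\theta\to0}\frac{\mathbb P(X_T>0)-1/2}{\theta}=-\frac{1}{\sqrt{2\pi}}\,\mathbb E\big(N(f)Q^{-1/2}\big). \tag{14}
$$

Since $N^n(f)\to N(f)$ in $L^2$, we may compute the last expectation term by term. As in part III of the proof of Theorem 3.1, only the points with $0<k<s<T$ contribute, and for them $c_z\ge0$.

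In the present case, $\xi_z$ is $P(R_z)$ standardized. Projecting the Gaussian noise onto $\xi_z$ gives

$$M(du)=e^{\sqrt2\,\gamma r_z(u)\xi_z}\,\widehat M(du),$$

where $\widehat M$ is independent of $\xi_z$ and coincides with $M$ before time $s$. Given $\widehat M$, the variable $c_z$ is fixed and $Q^{-1/2}$ is strictly decreasing in $\xi_z$. Therefore $\mathbb E(\xi_zc_zQ^{-1/2})\le0$, with strict inequality when $\mathbb P(c_z>0)>0$. By part IV of the same proof, this happens on a set of points $z$ of positive $\mu$-measure. So the limit (14) is strictly positive, which proves the first formula.

Finally, $X_t$ has a continuous distribution, so the left side of (13) is continuously differentiable in $x$. By the implicit function theorem, so is $\sigma$ near $x=0$. Differentiating (13) at $x=0$ gives

$$-\mathbb P(X_t>0)=-\tfrac12+\sqrt{t/(2\pi)}\;\partial_x\sigma(0,t).\qquad\square$$

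## REFERENCES

[1] BACRY, E., DELOUR, J. and MUZY, J. F. (2001). Multifractal random walk. *Phys. Rev. E* **64** 026103.

[2] BACRY, E., DUVERNET, L. and MUZY, J. F. (2012). Continuous-time skewed multifractal processes as a model for financial returns. *J. Appl. Probab.* **49** 482–502.

[3] BACRY, E. and MUZY, J. F. (2003). Log-infinitely divisible multifractal processes. *Comm. Math. Phys.* **236** 449–475.

[4] BARRAL, J. and JIN, X. (2014). On exact scaling log-infinitely divisible cascades. *Probab. Theory Related Fields* **160** 521–565.

[5] BARRAL, J. and MANDELBROT, B. B. (2002). Multifractal products of cylindrical pulses. *Probab. Theory Related Fields* **124** 409–430.

[6] BOUCHAUD, J.-P., MATACZ, A. and POTTERS, M. (2001). Leverage effect in financial markets: The retarded volatility model. *Phys. Rev. Lett.* **87** 228701.

[7] CHEVILLARD, L., GARBAN, C., RHODES, R. and VARGAS, V. (2019). On a skewed and multifractal unidimensional random field, as a probabilistic representation of Kolmogorov's views on turbulence. *Ann. Henri Poincaré* **20** 3693–3741. arXiv:1712.00332.

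[8] FORDE, M., FUKASAWA, M., GERHOLD, S. and SMITH, B. (2022). The Riemann–Liouville field and its GMC as $H\to0$, and skew flattening for the rough Bergomi model. *Statist. Probab. Lett.* **181** 109265.

[9] GIRARDI, M. and SWELDENS, W. (1997). A new class of unbalanced Haar wavelets that form an unconditional basis for $L_p$ on general measure spaces. *J. Fourier Anal. Appl.* **3** 457–474.

[10] LUDEÑA, C. (2008). $L^p$-variations for multifractal fractional random walks. *Ann. Appl. Probab.* **18** 1138–1163. arXiv:0806.2731.

[11] MATÉRN, B. (1986). *Spatial Variation*, 2nd ed. Springer, Berlin.

[12] PIGATO, P. (2019). Extreme at-the-money skew in a local volatility model. *Finance Stoch.* **23** 827–859.

[13] POCHART, B. and BOUCHAUD, J.-P. (2002). The skewed multifractal random walk with applications to option smiles. *Quant. Finance* **2** 303–314.

[14] REVUZ, D. and YOR, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, Berlin.

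[15] ROBERT, R. and VARGAS, V. (2010). Gaussian multiplicative chaos revisited. *Ann. Probab.* **38** 605–631.

[16] RÜSCHENDORF, L. (2009). On the distributional transform, Sklar's theorem, and the empirical copula process. *J. Statist. Plann. Inference* **139** 3921–3927.

[17] VOSTRIKOVA, L. and YOR, M. (2000). Some invariance properties (of the laws) of Ocone's martingales. In *Séminaire de Probabilités XXXIV. Lecture Notes in Math.* **1729** 417–431. Springer, Berlin.
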